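# Completeness for Kleene algebra with hypotheses by bounded parallel rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pous, Rot and Wagemaker proved that a family of extensions of Kleene algebra reduce to plain Kleene algebra, and are therefore complete and decidable. The extensions add tests, observations, positive tests, a full element, converse, or the NetKAT axioms. We prove all these results by one short argument. A parallel rewriting step preserves regularity and is provably sound. For a language with an $n$-state automaton, the closure under the hypotheses is reached in a number of such steps that depends only on $n$. Apart from textbook facts about automata, the only result we import is Kozen's completeness theorem for plain Kleene algebra.

## 1. The theorem

### Definitions

Let $H$ be a set of inequations, the *hypotheses*, between regular expressions over a possibly infinite alphabet $\Delta$. An equation counts as two inequations. We write $e\le f$ and $e\equiv f$ for provability from $H$ and the axioms of Kleene algebra (KA). Letters are constants.

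**Kozen's theorem** [Ko]. *If the language of $e$ is contained in that of $f$, then KA proves $e\le f$.*

We may therefore identify an expression with its language and write $X\le Y$ for regular languages $X,Y$. A word stands for its singleton, $1$ is the empty word, and $0$ is the empty language.

Following [DKPP], a language $C\subseteq\Delta^*$ is *closed* if $uYv\subseteq C$ implies $uXv\subseteq C$, for every hypothesis $X\le Y$ and all words $u,v$. Let $\operatorname{cl}(L)$ be the least closed language containing $L$.

### The theories

Fix finite sets $\Sigma$ of *actions* and $\Omega$ of *variables*. Unless stated otherwise, the letters are the actions and the *tests* $\varphi,\psi$, which are the Boolean formulas over $\Omega$. The set $\mathrm{At}$ of *atoms* contains one conjunction of literals for each valuation of $\Omega$. The theories of [PRW] are as follows.

- **KAO:** all instances of the Boolean algebra axioms, together with $\varphi\vee\psi=\varphi+\psi$, $\ \bot=0$ and $\varphi\wedge\psi\le\varphi\psi$.
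- **KABO:** KAO and $\top=1$.
- **KAT:** KABO and $\varphi\psi\le\varphi\wedge\psi$.
- **KATF:** KAT with a distinguished action $F$, and $e\le F$ and $e\le eFe$ for all $e$.
- **KAT°:** every letter $c$ gets a twin $c^\bullet$. The expression $e^\circ$ is obtained from $e$ by reversing products and exchanging twins. The hypotheses are those of KAT, $\varphi^\bullet=\varphi$, and $e\le ee^\circ e$ for all $e$.
- **KAPT:** tests use only $\wedge$ and $\vee$. The hypotheses are the distributive lattice axioms, $\varphi\vee\psi=\varphi+\psi$, $\ \varphi\wedge\psi=\varphi\psi$ and $\varphi\le1$. The bounded variant **KABPT** also has $\bot=0$ and $\top=1$.
- **NetKAT** (in reduced form): here $\mathrm{At}$ is any finite set. The letters are $\mathsf{dup}$, and $\alpha$ and $p_\alpha$ for $\alpha\in\mathrm{At}$. The hypotheses are
$$p_\alpha p_\beta=p_\beta,\quad p_\alpha\alpha=p_\alpha,\quad \alpha p_\alpha=\alpha,\quad \alpha\,\mathsf{dup}=\mathsf{dup}\,\alpha,\quad \textstyle\sum_\alpha\alpha=1,\quad \alpha\beta=0\ \ (\alpha\ne\beta).$$

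Our proof also covers a combination that [PRW] does not treat.

- **KATF°:** KAT° with the two schemes for $F$, and $F^\bullet=F$.

Each theory has a finite subalphabet $\Gamma$ such that every letter is provably equal to an explicit expression over $\Gamma$.

- For KAO, KABO, KAT and KATF, take $\Gamma=\Sigma\cup\mathrm{At}$ and use $\varphi\equiv\sum_{\alpha\models\varphi}\alpha$.
- With converse, also include the twins of the actions, except $F^\bullet$.
- For KAPT and KABPT, take $\Gamma=\Sigma\cup\Omega$.
- For NetKAT, take $\Gamma=\Delta$.

> **Theorem.** For each of these theories, one can compute from any expression $e$ an expression $\rho(e)$ over $\Gamma$ such that $e\equiv\rho(e)$ and the language of $\rho(e)$ is $\operatorname{cl}(e)\cap\Gamma^*$. Consequently, $e\equiv f$ holds if and only if $\operatorname{cl}(e)=\operatorname{cl}(f)$, and this is decidable.

In the terminology of [PRW], $\rho$ is a computable *reduction to the empty set of hypotheses*. The theorem contains the completeness theorems of Sections 4 and 6–10 of that paper.

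### Previous proofs

Completeness was first proved for KAT by Kozen and Smith [KS], for NetKAT by Anderson et al. [A+], and for KAO by Kappé et al. [K+]. Kozen and Mamouras [KM] treated KAT and NetKAT together.

The proof that covers the whole list is that of [PRW]. It splits the hypotheses into families (eight for NetKAT) and builds reductions for suitable groups of them. It then shows that the corresponding closures can be applied one after another, using a theory of commuting closure operators and five tables of overlaps between rules.

For KAT° and KATF, that proof also imports two substantial results as black boxes: the reduction for converse of Ésik and Bernátsky [EB], which builds on [BÉS], and the reduction for the full element of Pous and Wagemaker [PW1]. A direct proof for KATF, using graph homomorphisms and monoids for guarded strings, appears in [PW2].

More recently, Chung and Kappé [CK] construct partial reductions for hypotheses with a word on the right, by an iteration that need not terminate. Mulder, Pous and Wagemaker [MPW] generalise the framework beyond words and import the existing reductions.

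### What is new

We apply all the rules together and bound the number of parallel steps. This removes the separate reductions, the commutation theory and the overlap tables. The two black boxes are proved along the way, in Sections 4 and 5.

Several ingredients have precedents. Reading a word as a graph is standard [BÉS, PW2]. Applying the axiom for $F$ to the classes of a finite monoid is an idea of [PW2]. Removing zigzags in boundedly many rounds underlies Rabin and Scott's simulation of two-way automata [RS]; see the account by "z-motions" in [FGRS]. Our contribution is the criterion (★) below and its direct verification for every theory.

We do not reprove the general composition tools of [PRW], since we do not need them. We make no claim about efficiency.

## 2. The method

We first recall the soundness property of [DKPP]:

$$X\le Y\quad\text{implies}\quad X\subseteq\operatorname{cl}(Y).\tag{S}$$

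To prove it, write $X\sqsubseteq Y$ if $uYv\subseteq C$ implies $uXv\subseteq C$ for all closed $C$ and all words $u,v$. This preorder contains inclusion and $H$. It is compatible with products and arbitrary unions, hence with star. It also satisfies star induction: $X+YZ\sqsubseteq Z$ gives $Y^iX\sqsubseteq Z$ for every $i$, so $Y^*X\sqsubseteq Z$, and the other rule is symmetric. Thus $\sqsubseteq$ contains $\le$, which gives (S).

### Parallel steps

A *rule* is a provable inequation $X\le Y$ between regular languages over $\Gamma$. A *system* $R$ consists of finitely many rules, always including $c\le c$ for each $c\in\Gamma$. If the theory has $F$ or converse, the system also contains the corresponding infinite family of rules

$$w\le wFw\qquad\text{or}\qquad w\le ww^\circ w\qquad(w\in\Gamma^*).$$

On $\Gamma^*$ we let $\circ$ fix the atoms and $F$. This is harmless, since these letters are provably equal to their twins.

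Write $w\Rightarrow W$, and call this a *step*, if there are rules $X_i\le Y_i$ in $R$ with
$$w\in X_1\cdots X_k\quad\text{and}\quad W=Y_1\cdots Y_k\qquad(k\ge0).$$
Between words, $\Rightarrow$ is reflexive and compatible with concatenation, and so is its $d$-th power $\Rightarrow^d$. For $L\subseteq\Gamma^*$, put
$$R(L)=\{w: w\Rightarrow W\text{ for some }W\subseteq L\}.$$
Then $L\subseteq R(L)$, and $w\Rightarrow^d u\in L$ implies $w\in R^d(L)$.

**Lemma 1.** *If $L\subseteq\Gamma^*$ is regular, then $R(L)$ is effectively regular and $R(L)\le L$.*

*Proof.* Fix a complete deterministic automaton for $L$.

Suppose first that $R$ is finite. Regard the rules as letters, and consider the sequences of rules whose right sides satisfy $Y_1\cdots Y_k\subseteq L$. They form a regular language: keep track of the set of states reached by $Y_1\cdots Y_i$, and accept when all these states are final. Let $E$ be an expression for this language.

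Replacing each letter of $E$ by its left side gives $R(L)$. Replacing each by its right side gives a subset of $L$. The regular operations are provably monotone, so
$$R(L)=E[\text{left sides}]\le E[\text{right sides}]\le L.$$

The infinite families reduce to this case. Partition $\Gamma^*$ into finitely many regular classes according to the map that $w$ induces on states and, with converse, also the map that $w^\circ$ induces. Replace the family $w\le ww^\circ w$ by the rules $X\le XX^\circ X$, one for each class $X$. This does not change $R(L)$, because for $w\in X$ every word of $XX^\circ X$ induces the same map as $ww^\circ w$. In the same way, replace $w\le wFw$ by $X\le XFX$. ∎

It now suffices to prove the following for each theory.

> **(★)** Given $n$, one can compute a system $R$ and a number $d$ such that $\operatorname{cl}(L)\cap\Gamma^*\subseteq R^d(L)$ for every $L\subseteq\Gamma^*$ with an $n$-state deterministic automaton.

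*Proof of the theorem from (★).* Translate the letters of $e$ to obtain $L\equiv e$ over $\Gamma$, and put $\rho(e)=R^d(L)$. By Lemma 1, $\rho(e)$ is computable and $\rho(e)\equiv L\equiv e$. By (S) and (★), its language is $\operatorname{cl}(L)\cap\Gamma^*=\operatorname{cl}(e)\cap\Gamma^*$.

If $\operatorname{cl}(e)=\operatorname{cl}(f)$, then $\rho(e)$ and $\rho(f)$ have the same language. That implies $e\equiv f$, which implies $\operatorname{cl}(e)=\operatorname{cl}(f)$ by (S). So the three conditions are equivalent, and the second is decidable. ∎

### Models

Consider a directed graph with a source and a target, whose edges are labelled by letters or by $1$. It *accepts* the labels of the paths from source to target. Call it a *model* if, for every hypothesis $X\le Y$, each path with label in $X$ has the same start and end as some path with label in $Y$.

**Lemma 2.** *A model that accepts a word of $\operatorname{cl}(L)$ accepts a word of $L$. If $L$ has an $n$-state deterministic automaton, then a shortest accepting path with label in $L$ visits each vertex at most $n$ times.*

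*Proof.* The words that a model does not accept form a closed language. If this language contains $L$, it contains $\operatorname{cl}(L)$. A shortest path never visits the same vertex twice in the same automaton state, since the part between the visits could be cut out. ∎

From now on, fix $L$ and $n$ as in (★), and a word $w\in\operatorname{cl}(L)\cap\Gamma^*$. In each theory we draw a model that accepts $w$, take the word $u\in L$ given by Lemma 2, and rewrite $w$ to $u$ in boundedly many steps.

We may first *normalise* $w$. If $w\Rightarrow W$ and $W\le w$, then $W\subseteq\operatorname{cl}(L)$ by (S). So, at the cost of one step, it suffices to treat each word of $W$ in place of $w$. If $W=0$, nothing remains to be done.

## 3. Observations, tests and NetKAT

In the theories with formulas, an edge *marked* by a valuation or an atom stands for parallel edges labelled by all the tests true under it. This convention validates the Boolean or lattice axioms, $\varphi\vee\psi=\varphi+\psi$ and $\bot=0$. The actions in a word, including twin actions when present, cut it into possibly empty *blocks* of tests.

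### KAO

Take the path that spells $w$, with each atom read as a mark. At the end of each edge marked $\alpha$, add a loop marked $\alpha$. Any test edge can be followed by such a loop, so $\varphi\wedge\psi\le\varphi\psi$ holds and we have a model.

The word $u$ arises from $w$ by replacing each occurrence of an atom $\alpha$ with some $\alpha^j$, where $1\le j\le n$. Each $\alpha\le\alpha^j$ is a rule, since $\alpha\equiv\alpha\wedge\alpha\le\alpha\alpha$. Hence $w\Rightarrow u$, and $d=1$ works.

### KABO and KAT

Now $\mathrm{At}\equiv1$, and $\alpha\le\alpha^j$ holds also for $j=0$. We use the rules $1\le\mathrm{At}$ and $\alpha\le\alpha^j$ for $0\le j\le n+2$. For KAT we add $\alpha\beta\le0$ for $\alpha\ne\beta$.

Normalise by inserting $\mathrm{At}$ in every empty block. We may then assume
$$w=\alpha_0a_1\alpha_1\cdots a_k\alpha_k,\qquad\text{where each }a_i\text{ is an action or }1.$$
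For KAT, normalise once more. If two distinct atoms are adjacent, then $w\Rightarrow0$. Otherwise, delete the repeated atoms in each block. So for KAT we may assume that every $a_i$ is an action, that is, $w$ is a *guarded string*.

Let $M_w$ have vertices $0,\dots,k$, source $0$ and target $k$. It has an edge $a_i$ from $i-1$ to $i$, and a loop marked $\alpha_i$ at $i$. Tests label only loops and every vertex has a marked loop, so $\top=1$ and $\varphi\wedge\psi\le\varphi\psi$ hold. For KAT no edge is labelled $1$, so $\varphi\psi\le\varphi\wedge\psi$ holds too.

Thus $M_w$ is a model accepting $w$. We get $u=\alpha_0^{j_0}a_1\cdots a_k\alpha_k^{j_k}$ with $0\le j_i<n$, so $w\Rightarrow u$. Hence $d=3$ works.

### KAPT and KABPT

The variables are commuting idempotents below $1$. So for $t,t'\in\Omega^*$ we have $t\le t'$ whenever every letter of $t'$ occurs in $t$. Take these inequations as rules for $|t|\le|\Omega|$ and $|t'|\le n$.

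Normalise by deleting the repeated variables in each block. Then $w=t_0a_1t_1\cdots a_kt_k$ with $|t_i|\le|\Omega|$. Draw $M_w$ as above, but mark the loop at $i$ by the valuation that makes exactly the letters of $t_i$ true. Tests label only loops and each vertex has one valuation, so this is a model. It accepts $w$.

We get $u=t'_0a_1\cdots a_kt'_k$, where $|t'_i|<n$ and every letter of $t'_i$ occurs in $t_i$. Hence $w\Rightarrow u$, and $d=2$ works.

### NetKAT

Let $T$ be the set of letters other than $\mathsf{dup}$. Let $N$ be the graph on $\mathrm{At}$ with a loop $\alpha$ at each $\alpha$, and an edge $p_\beta$ from every vertex to each $\beta$. We use $1\le\mathrm{At}$ and the following rules.

1. $\alpha\beta\le0$, $\ p_\alpha\beta\le0$ and $\alpha\,\mathsf{dup}\,\beta\le0$, for $\alpha\ne\beta$. The last two follow from the first by $p_\alpha\equiv p_\alpha\alpha$ and $\alpha\,\mathsf{dup}\equiv\mathsf{dup}\,\alpha$.

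2. $\alpha T^*\beta\le\alpha p_\beta$. Indeed $\beta\equiv\beta p_\beta\le p_\beta$, and $Tp_\beta\le p_\beta$ gives $T^*p_\beta\le p_\beta$.

3. $\alpha p_\beta\le t$, whenever $t$ labels a path from $\alpha$ to $\beta$ in $N$ and $|t|\le n|\mathrm{At}|$. Indeed, induction on the path with the first three NetKAT axioms gives $\alpha p_\beta\equiv\alpha t$, and $\alpha t\le t$.

Write $w=t_0\,\mathsf{dup}\,t_1\cdots\mathsf{dup}\,t_k$ with $t_i\in T^*$. Normalise by replacing each $t_i$ with $\mathrm{At}\,t_i\,\mathrm{At}$. If $w$ now contains a left side from (1), then $w\Rightarrow0$. Otherwise there are atoms $\alpha_0,\dots,\alpha_{k+1}$ such that $t_i\in\alpha_iT^*\alpha_{i+1}$ and $t_i$ labels a path from $\alpha_i$ to $\alpha_{i+1}$ in $N$.

Take disjoint copies $N_0,\dots,N_k$ of $N$. For $1\le i\le k$, add a $\mathsf{dup}$-edge from $\alpha_i$ in $N_{i-1}$ to $\alpha_i$ in $N_i$. The source is $\alpha_0$ in $N_0$, and the target is $\alpha_{k+1}$ in $N_k$. The five axioms without $\mathsf{dup}$ hold in $N$. The remaining axiom holds because $\mathsf{dup}$-edges join equal atoms. So this is a model, and it accepts $w$.

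We get $u=t'_0\,\mathsf{dup}\cdots\mathsf{dup}\,t'_k$, where $t'_i$ labels a path from $\alpha_i$ to $\alpha_{i+1}$ of length less than $n|\mathrm{At}|$. Rules (2) and (3) give $t_i\Rightarrow\alpha_ip_{\alpha_{i+1}}\Rightarrow t'_i$. Hence $w\Rightarrow^2u$, and $d=3$ works.

## 4. Converse

Let $b_1,\dots,b_k$ be words. Consider walks by unit moves on the line $0,1,\dots,k$. The *label* of a walk is obtained by reading $b_i$ on each move from $i-1$ to $i$, and $b_i^\circ$ on each move from $i$ to $i-1$.

**Lemma 3.** *Suppose a walk from $0$ to $k$ has label $z$ and crosses each edge leftwards at most $m$ times. Then $b_1\cdots b_k\Rightarrow^{m^2}z$, using only the identity rules and the rules $v\le vv^\circ v$.*

*Proof.* We use induction on $m$. The case $m=0$ is trivial.

Call an interval $[l,r]$ with $l<r$ a *retreat* if the walk visits $l$ at some time after visiting $r$. List the retreats that are maximal under inclusion as $[l_1,r_1],\dots,[l_s,r_s]$, with both endpoints strictly increasing. Choose times $\sigma_j<\tau_j$ at which the walk is at $r_j$ and $l_j$ respectively.

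By maximality, the walk stays at positions $\le r_j$ until time $\tau_j$, and at positions $\ge l_j$ from time $\sigma_j$ on. In particular $\tau_j<\sigma_{j+1}$. These times therefore cut the walk into legs
$$0\to r_1\to l_1\to r_2\to l_2\to\cdots\to r_s\to l_s\to k,\tag{†}$$
each of which stays between its endpoints. Let $z'$ be the label of the walk that runs each leg straight.

*From $z'$ to $z$.* Each leg crosses each edge against the leg's own direction at most $m-1$ times:

- A leftward leg crosses each of its edges once more leftwards than rightwards.
- If a rightward leg crosses an edge leftwards, that edge lies in a maximal retreat, so a leftward leg also crosses it leftwards.

Apply the induction hypothesis to all legs in parallel. For a leftward leg over $[l,r]$, use the words $b_r^\circ,\dots,b_{l+1}^\circ$. This gives $z'\Rightarrow^{(m-1)^2}z$.

*From $b_1\cdots b_k$ to $z'$.* The straightened walk passes over $[l_j,r_j]$ three times in succession, reading $vv^\circ v$ with $v=b_{l_j+1}\cdots b_{r_j}$. Contracting this passage to $v$ gives the straightened walk (†) for the list with $[l_j,r_j]$ removed. Passages over intervals with no common edge are disjoint, so they can be contracted simultaneously.

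If $j'\ge j+m$, then intervals $j$ and $j'$ have no common edge. Such an edge would lie in all the intervals $j,\dots,j'$, and would be crossed leftwards more than $m$ times. So we can remove all intervals in $m$ rounds, one for each residue of the original index modulo $m$. Read backwards, this gives $b_1\cdots b_k\Rightarrow^m z'$.

Finally, $m+(m-1)^2\le m^2$ for $m\ge1$. ∎

### KAT°

Use the rules for KAT and normalise as before, so that $w=\alpha_0a_1\cdots a_k\alpha_k$ is a guarded string. Form $M_w^\circ$ from $M_w$ by adding, for every edge, a reverse edge with the twin label. Then $\varphi^\bullet=\varphi$ holds. So does $e\le ee^\circ e$, since a path can be run forwards, backwards and forwards again. Thus $M_w^\circ$ is a model accepting $w$.

**Lemma 4.** *Let $m\le n+2$. If $u\in\Gamma^*$ labels an accepting path of $M_w^\circ$ that visits each vertex at most $m$ times, then $w\Rightarrow^{m^2+2}u$.*

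*Proof.* Put $b_i=\alpha_{i-1}a_i\alpha_i$. Deleting the test loops from the path leaves a walk as in Lemma 3. Let $z$ be its label. Doubling all atoms but the last and then applying Lemma 3 gives
$$w\Rightarrow\alpha_0b_1\cdots b_k\Rightarrow^{m^2}\alpha_0z.$$
The words $\alpha_0z$ and $u$ have the same sequence of actions. Corresponding blocks are powers of the same atom, nonempty in $\alpha_0z$ and of length less than $m$ in $u$. So the rules $\alpha\le\alpha^j$ give $\alpha_0z\Rightarrow u$. ∎

Lemmas 2 and 4 prove (★) for KAT° with $d=n^2+4$.

## 5. The full element

We treat KATF and KATF° together. Add the rule $\Gamma^*\le F$ to the rules for KAT, and normalise $w$ to a guarded string. Let $M$ be $M_w$ for KATF and $M_w^\circ$ for KATF°.

Add to $M$ an $F$-edge from every vertex to every vertex, and likewise $F^\bullet$-edges if there is converse. The hypothesis $e\le F$ clearly holds. For $e\le eFe$, follow a path, jump back to its start, and follow it again. So we have a model accepting $w$.

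Take the shortest path of Lemma 2, with label $u\in L$. It uses at most $n$ $F$-edges. Otherwise two of them would end in the same automaton state, and we could shorten the path by sending the first directly to the endpoint of the second. Thus
$$u=u_0Fu_1\cdots Fu_s,\qquad s\le n,$$
where each $u_i$ labels a path in $M$.

Extend each of these paths to an accepting path of $M$, by going straight from $0$ to its start and straight from its end to $k$. The extended path has label $x_iu_iy_i$, with $x_0=y_s=1$, and visits each vertex at most $n+2$ times. Hence $w\Rightarrow^D x_iu_iy_i$. Here $D=1$ for KATF, by the rules $\alpha\le\alpha^j$, and $D=(n+2)^2+2$ for KATF°, by Lemma 4. Therefore
$$w\;\Rightarrow^s\;wFw\cdots Fw\;\Rightarrow^D\;(u_0y_0)\,F\,(x_1u_1y_1)\cdots F\,(x_su_s)\;\Rightarrow\;u.$$
The first $s$ steps use $w\le wFw$. The last step replaces each factor $y_iFx_{i+1}$ by $F$.

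This proves (★) with $d=n+D+3$ and completes the proof of the theorem. ∎

## 6. Two complements

**Other target alphabets.** The theorem holds with any finite $\Gamma'$ between $\Gamma$ and $\Delta$ in place of $\Gamma$. Apply Lemma 1 once more, over $\Gamma'$, with the rules that replace each letter by its translation over $\Gamma$. This covers the target alphabets used in [PRW].

**Guarded strings and relations.** Consider KAT, KATF, KAT° or KATF°. Let $G(e)$ be the set of guarded strings $w$ whose model accepts a word of $e$. For KAT, induction on $e$ shows that this is the usual guarded-string semantics.

Our derivations, with no bound on $j$, show that $w\le u$ for every $u\in\Gamma^*$ accepted by the model of $w$. Together with Lemma 2 and (S), this shows that $G(e)$ is exactly the set of guarded strings in $\operatorname{cl}(e)$. Every word is provably equal to a finite sum of guarded strings, so by (S), $G(e)$ determines $\operatorname{cl}(e)$. Hence
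$$e\equiv f\quad\text{if and only if}\quad G(e)=G(f).$$
For KAT this is the theorem in Kozen and Smith's form. In all four theories the models are ordinary relational interpretations, with $F$ the full relation and $\circ$ the relational converse. So these theories are also complete for relational models.
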